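\documentclass[pra,aps,amssymb,amsmath,12pt,nofootinbib]{revtex4}
\numberwithin{equation}{section}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\mathcal{R}}

\begin{document}

\title{Orbit Space Ricci Curvature and the Bakry-Emery Criterion in Quantum Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Yang-Mills orbit space has non-negative sectional curvature, and Singer proposed to define its Ricci tensor by zeta function regularization. Moncrief, Marini and Maitra argued that a positive lower bound on the Bakry-Emery modification of this tensor should yield a mass gap, but left its form and its sign undetermined. We compute the regularized tensor in three space dimensions and prove that it is unbounded below, on every closed manifold and on $\mathbb{R}^3$. On a closed manifold with positive first Betti number the Bakry-Emery tensor is unbounded below for \textit{every} twice differentiable, gauge invariant weight. In the other cases a lower bound would force the weight to grow like the $5/2$ power of the field, faster than the semi-classical ground state functional does.

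The criterion also fails before the cutoff is removed. For the exact ground state of the lattice Hamiltonian at weak coupling $g$, the Bakry-Emery tensor has an eigenvalue below $-c/g^2$, uniformly in the volume.

Finally we compute the renormalized Ricci tensor of scalar electrodynamics. It is strictly negative in the scalar directions at every non-zero scalar field.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Perturbation theory cannot decide whether the Yang-Mills Hamiltonian has a gap above its vacuum, and it is natural to seek an answer in the geometry of the configuration space. This `orbit space' of spatial connections modulo gauge transformations has non-negative sectional curvature \cite{Singer,BV}. The trace defining its Ricci tensor diverges, and Singer \cite{Singer} proposed to regularize it with a zeta function.

Moncrief, Marini and Maitra \cite{MMM} brought the potential energy into this picture. For a finite dimensional Schr\"odinger operator with mass $m$ and ground state $e^{-\mathcal S/\hbar}$ they showed that the Bakry-Emery condition \cite{BE}
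\begin{equation}\label{criterion}
\Ric(X,X)+\frac{2}{\hbar}\Hess\mathcal S(X,X)\ \ge\ \lambda\|X\|^2,\qquad\lambda>0,
\end{equation}
gives a gap of at least $\hbar^2\lambda/2m$, and they proposed to apply it to the orbit space. They noted that the form of the regularized Ricci tensor $\Ric$ was unknown, asked whether it has a positive lower bound, and expected that the Hessian would not spoil such a bound. They also proved that the orbit space of scalar electrodynamics is non-negatively curved, and conjectured that this could give mass to the scalar field.

Other work has pointed towards positivity. Orland \cite{Orland} derived a formally non-negative expression for the Ricci tensor. Mondal \cite{Mondal1,Mondal2}, assuming that the quantum theory exists, formulated a gap theorem whose hypothesis is the renormalized version of (\ref{criterion}). He found a positive term proportional to the cutoff at the flat connection and argued, at a level he describes as heuristic, for a uniform positive lower bound on the Ricci term. Vazquez \cite{Vazquez} applied these ideas to the electroweak theory. For the Euclidean lattice measure at strong coupling a Bakry-Emery condition has been verified rigorously by Shen, Zhu and Zhu \cite{SZZ}.

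We shall show that in three space dimensions the positivity question of Ref.~\cite{MMM} has a negative answer. In Section~\ref{sec:ricci} we derive the exact formula
\begin{equation}\label{main}
\Ric_A(X,X)=\frac32\int\tr\Big(m_A\sum_i(\operatorname{ad}X_i)^*\operatorname{ad}X_i\Big)+\frac34\Hess(\log\det\Delta_A)(X,X),
\end{equation}
where $\Delta_A$ is the covariant Laplacian and the `Robin mass' $m_A(x)$ is the regular part of its Green function on the diagonal. The second term has the same form as the contribution of the ground state, so the issue is decided by the first. In Section~\ref{sec:abelian} we prove that a strong abelian magnetic field drives the first term to $-\infty$. Section~\ref{sec:BE} deduces that (\ref{criterion}) fails for every real $\lambda$. On a torus, for example, this requires no information about $\mathcal S$ beyond gauge invariance and differentiability.

One might hope to avoid this conclusion by applying (\ref{criterion}) at a fixed cutoff, where the Ricci tensor is positive and the ground state certainly exists. Section~\ref{sec:lattice} excludes this for the weakly coupled lattice theory. Section~\ref{sec:sqed} treats scalar electrodynamics. None of these results is evidence against the mass gap itself. They concern the pointwise condition (\ref{criterion}), and leave open the use of the integrated Bochner identity from which it was derived.

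Throughout, $G$ is a non-trivial compact, connected and simply connected Lie group, such as $SU(N)$. Its Lie algebra $\mathfrak g$ carries minus the Killing form. In the continuum Yang-Mills theory we set the coupling equal to one, since it only rescales the metric. Operators denoted by $\Delta$ are non-negative.

\section{The Regularized Ricci Tensor}
\label{sec:ricci}

\subsection{Curvature and the Canonical Trace}

Let $M$ be a closed, connected Riemannian 3-manifold. Every $G$-bundle over $M$ is trivial, so connections are smooth $\mathfrak g$-valued one-forms, with the $L^2$ metric. Call $A$ \textit{regular} if $d_A$ has no kernel on $\mathfrak g$-valued functions.\footnote{Connections whose stabilizer is the center form the smooth part of the orbit space and are dense \cite{KR}. By continuity, the infima below are the same over these as over all regular connections. The same remark applies on the lattice.} For such $A$ put
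\[
\Delta_A=d_A^*d_A,\qquad\Gamma=\Delta_A^{-1},\qquad P=1-d_A\Gamma d_A^* .
\]
Tangent vectors to the orbit space are represented by horizontal forms $X$, those with $d_A^*X=0$, and $P$ projects onto these. Define $K=K_X$ by $K\xi=[X,\xi]$, so that $K^*Y=-[X_i,Y^i]$.

Since $K_X^*X=0$, the line $A+tX$ stays horizontal and projects to a geodesic. The Hessian of a gauge invariant functional is therefore its second derivative along this line. The curvature is \cite{Singer,BV}
\begin{equation}\label{jacobi}
\langle R(Y,X)X,Y\rangle=3\langle K^*Y,\Gamma K^*Y\rangle=\langle Y,JY\rangle,\qquad J:=3PK\Gamma K^*P .
\end{equation}
Formally $\Ric_A(X,X)$ is the trace of $J$, a pseudodifferential operator of order $-2$.

A classical pseudodifferential operator of integer order is of \textit{odd class} if the homogeneous terms of its symbol satisfy $\sigma_j(x,-p)=(-1)^j\sigma_j(x,p)$. These operators form an algebra. It contains the differential operators, the smoothing operators and the inverses of its invertible elliptic elements, and hence contains $J$. We use the following results of Kontsevich and Vishik \cite{KV}, valid on closed manifolds of odd dimension (see also \cite[Sect.~1]{Grubb}).
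\begin{enumerate}
\item Let $T$ and $Q$ be of odd class, with $Q$ elliptic, strictly positive and of order two. The continuation of $\Tr(TQ^{-s})$ is regular at $s=0$, and its value $\TR(T)$ there is independent of $Q$. This value is also the constant term of $\Tr(Te^{-\tau Q})$ as $\tau\searrow0$.
\item $\TR(T_1T_2)=\TR(T_2T_1)$, and $\TR=\Tr$ on operators of order less than $-\dim M$.
\item $\TR(T)$ is obtained by integrating the symbol of $T$, with a Hadamard finite part in $p$. In particular $\TR$ commutes with limits and derivatives in smooth families.
\end{enumerate}

Singer's prescription thus has no pole and introduces no length scale. Whichever Laplacian is used as the regulator, it gives
\begin{equation}
\Ric_A(X,X)=\TR(J).
\end{equation}
The trace of the principal symbol of $J$ is $3(|X|^2-|X(p/|p|)|^2)/|p|^2$, whose angular average is $2|X|^2/|p|^2$. If $Q$ has principal symbol $|p|^2$ it follows that
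\begin{equation}\label{cutoff}
\Tr(Je^{-\tau Q})=\frac{\|X\|^2}{2\pi^{3/2}\sqrt\tau}+\Ric_A(X,X)+o(1).
\end{equation}
The divergence is a positive constant times the metric. Any subtraction of this type leaves $\Ric$ plus a finite multiple of the metric, and such a multiple cannot affect boundedness from below.

\subsection{Evaluation of the Trace}

For horizontal $X$ one has
\[
D:=d_A^*K=K^*d_A=-[X^i,\nabla^A_i\,\cdot\,].
\]
Along $A+tX$, therefore, $\dot\Delta=2D$ and $\ddot\Delta=2K^*K$ at $t=0$. Cyclicity gives
\begin{equation}\label{step1}
\Ric_A(X,X)=3\TR(\Gamma K^*K)-3\TR(\Gamma D\Gamma D).
\end{equation}
Let $\Phi(A)=\log\det\Delta_A:=-\partial_s\Tr\Delta_A^{-s}|_{s=0}$. From $\partial_t\Tr\Delta^{-s}=-s\Tr(\dot\Delta\Gamma\Delta^{-s})$ and property 1 we get $\dot\Phi=\TR(\dot\Delta\Gamma)$. Differentiating again,
\begin{equation}\label{step2}
\Hess\Phi(X,X)=2\TR(\Gamma K^*K)-4\TR(\Gamma D\Gamma D).
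\end{equation}

The operator $K^*K$ is multiplication by an endomorphism. With $k_A$ the heat kernel of $\Delta_A$, define the Robin mass by the convergent integral
\begin{equation}\label{robin}
m_A(x)=\int_0^\infty\big[k_A(\tau;x,x)-(4\pi\tau)^{-3/2}\big]\,d\tau .
\end{equation}
Write $\Tr(K^*K\Delta_A^{-1-s})$ as a Mellin transform and split the integral at $\tau=1$. The continuation of $\int_0^1\tau^{s-3/2}d\tau$ to $s=0$ equals $-\int_1^\infty\tau^{-3/2}d\tau$, so that
\begin{equation}\label{Mdef}
\mathcal M_A(X):=\TR(\Gamma K^*K)=\int_M\tr(m_AK^*K).
\end{equation}
Eliminating $\TR(\Gamma D\Gamma D)$ between (\ref{step1}) and (\ref{step2}) proves (\ref{main}).

\begin{quote}
\textbf{Result 1.} \emph{At every regular connection the zeta regularized Ricci tensor is finite, independent of the regulator $Q$, and given by}
\begin{equation}\label{formula}
\Ric_A(X,X)=\tfrac32\mathcal M_A(X)+\tfrac34\Hess\Phi(X,X).
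\end{equation}
\end{quote}

The role of $e^{\Phi/2}$ as a regularized orbit volume is familiar from work on the mean curvature of gauge orbits \cite{MRT,AP}. In finite dimensions the Hessian of the logarithm of the fiber volume enters the Ricci identities for submersions in a similar way \cite{Lott}.

\subsection{Euclidean Three-Space}

On $\mathbb R^3$, the setting of Ref.~\cite{MMM}, take $A$ and $X$ smooth and compactly supported. Let gauge parameters lie in $\dot H^1$, the completion of $C_c^\infty$ in the norm $\|d\xi\|$. The Kato and Sobolev inequalities give $\|\xi\|_{L^6}\le C\|d_A\xi\|$, so $\|d_A\xi\|$ is an equivalent norm. Every $A$ is thus regular, and $\Delta_A$ is an isomorphism of $\dot H^1$ onto its dual. Over bounded sets $\Gamma$ is an odd class operator depending smoothly on $A$.

With a cutoff function $\chi$ equal to one near the support of $X$, we define
\[
\Ric_A(X,X)=3\TR(\chi PK\Gamma K^*).
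\]
On a closed manifold this equals $\TR(J)$ by cyclicity. All its factors can be localized and transplanted to a large torus, so (\ref{step1}) remains valid. For the determinant we take
\begin{equation}\label{PhiR3}
\Phi(A)=\int_0^\infty\frac{d\tau}{\tau}\int_{\mathbb R^3}\tr(k_0-k_A)(\tau;x,x)\,d^3x .
\end{equation}

To check the remaining identities, choose a regular connection on the torus that agrees with $A$ on a large ball. Inside the ball the two heat kernels differ by $O(\tau^\infty)$ as $\tau\searrow0$. As $\tau\to\infty$ both are $O(\tau^{-3/2})$, with all derivatives, by the diamagnetic inequality $|k_A|\le k_0$ \cite{HSU} and interior regularity. The Green kernels therefore differ there by a smooth kernel, the $\tau$-integral of this difference. This transfers (\ref{Mdef}) to $\mathbb R^3$.

It also transfers the identity $\TR(\dot\Delta\Gamma)=\int_0^\infty\Tr(\dot\Delta e^{-\tau\Delta})\,d\tau$. The integrand here is $O(\tau^{-1/2})$ at zero, because the first two heat coefficients do not depend on $A$. By Duhamel's formula, (\ref{PhiR3}) then converges and satisfies $\dot\Phi=\TR(\dot\Delta\Gamma)$. Hence (\ref{step2}) and (\ref{formula}) hold on $\mathbb R^3$ as well. In this case the diamagnetic inequality gives $m_A\le0$ for every connection.

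\section{Strong Abelian Backgrounds}
\label{sec:abelian}

\subsection{Reduction to Magnetic Laplacians}

Let $M$ be closed or $\mathbb R^3$, with all forms compactly supported. Decompose $\mathfrak g=\mathfrak t\oplus\bigoplus_{\rho>0}\mathfrak g_\rho$ into a Cartan subalgebra and root planes $\mathfrak g_\rho\simeq\mathbb C$, on which $v\in\mathfrak t$ acts as $i\rho(v)$. Fix $H\in\mathfrak t$ with $\exp H=1$ and with all $q_\rho:=\rho(H)>0$. Consider
\begin{equation}\label{abelian}
A=a\otimes H,\qquad X=\alpha\otimes H,\qquad da\not\equiv0,\qquad d^*\alpha=0,
\end{equation}
where $a$ and $\alpha$ are real one-forms.

On $\mathfrak g_\rho$-valued functions $\Delta_A$ acts as $L_{q_\rho a}$, where $L_a=(d+ia)^*(d+ia)$. This operator has no kernel, since a non-zero parallel section would force $da=0$. Write $k_a$, $m(a)$ and $\ell(a)$ for its heat kernel, Robin mass and logarithmic determinant.

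On closed $M$ the connection $A$ is not regular, as $\ker\Delta_A$ consists of the constants in $\mathfrak t$. Let $\Ric^\circ$ and $\mathcal M^\circ$ denote the traces defined above, with $\Gamma$ replaced by the inverse on the complement of this kernel. Since $K$ and $K^*$ annihilate $\mathfrak t$-valued fields, only the root planes contribute, and the derivation of (\ref{formula}) gives
\begin{equation}\label{reduced}
\begin{gathered}
\Ric^\circ=\tfrac32\mathcal M^\circ+\tfrac34\,\partial_s^2\Phi^\circ(a+s\alpha)\big|_{s=0},\\
\mathcal M^\circ=2\sum_\rho q_\rho^2\int_M|\alpha|^2m(q_\rho a),\qquad\Phi^\circ(a)=2\sum_\rho\ell(q_\rho a).
\end{gathered}
\end{equation}
The factors of two convert complex traces into real ones. On $\mathbb R^3$ these quantities are simply $\Ric$, $\mathcal M$ and $\Phi$.

\subsection{The Robin Mass and the Determinant}

Let $a_n=t_na+\eta_n$, where $t_n\to\infty$ and the $\eta_n$ are arbitrary closed one-forms. We first claim that on closed $M$
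\begin{equation}\label{gap}
\liminf_n\ \inf\operatorname{spec}L_{a_n}>0 .
\end{equation}
Otherwise, along a subsequence, there are normalized $u_n$ with $\|\nabla u_n\|\to0$, where $\nabla=d+ia_n$. By the Kato and Poincar\'e inequalities, $|u_n|$ tends in $L^2$ to a non-zero constant. Pairing the identity
\[
d\operatorname{Im}(\bar u\nabla u)=\operatorname{Im}(\overline{\nabla u}\wedge\nabla u)+t_n|u|^2da
\]
with $da$ gives $t_n\int|da|^2|u_n|^2\le C(\|\nabla u_n\|+\|\nabla u_n\|^2)$. The left side diverges while the right side tends to zero, which proves (\ref{gap}).

Next, for fixed $x$ and $s>0$, and with $b=|da|(x)$,
\begin{equation}\label{mehler}
t_n^{-3/2}k_{a_n}(s/t_n;x,x)\longrightarrow(4\pi s)^{-3/2}\frac{sb}{\sinh sb}.
\end{equation}
This is the rescaling argument of Demailly and Bismut \cite{Demailly,Bismut}, which we recall. In normal coordinates and the radial gauge at $x$, the form $\eta_n$ disappears. After lengths are dilated by $t_n^{1/2}$, the coefficients of $t_n^{-1}L_{a_n}$ converge smoothly on compact sets to those of the Laplacian on $\mathbb R^3$ with the constant field $da(x)$.

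By the diamagnetic inequality the rescaled kernels based at $x$ are bounded by $Cs^{-3/2}e^{-c|y|^2/s}$ for $s\le t_n$. Interior parabolic estimates then give subsequential limits that solve the limiting heat equation and obey the same bound. The integral of a rescaled kernel against a test function $f$ is $f(0)+O(s)$, uniformly in $n$, so every limit has initial value $\delta$. Every limit is therefore Mehler's kernel \cite{Simon}, whose diagonal is the right side of (\ref{mehler}).

On closed $M$, (\ref{gap}) and the bound $k_{a_n}(1;x,x)\le k_0(1;x,x)$ show that $\int_1^\infty k_{a_n}(\tau;x,x)\,d\tau$ is uniformly bounded for large $n$. On $\mathbb R^3$ the diamagnetic inequality alone does so. Thus
\[
m(a_n)(x)\le C-t_n^{1/2}\int_0^{t_n}t_n^{-3/2}(k_0-k_{a_n})(s/t_n;x,x)\,ds .
\]
The integrand is non-negative. Fatou's lemma in $(s,x)$ and (\ref{mehler}) now yield
\begin{equation}\label{strong}
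\limsup_{t\to\infty}\ t^{-1/2}\sup_{d\eta=0}\int_M|\alpha|^2m(ta+\eta)\le-\kappa\int_M|\alpha|^2|da|^{1/2},
\end{equation}
where
\[
\kappa:=(4\pi)^{-3/2}\int_0^\infty s^{-3/2}\Big(1-\frac{s}{\sinh s}\Big)ds>0 .
\]
At the connection $(ta+\eta)\otimes H$ we therefore have, uniformly in the closed form $\eta$,
\begin{equation}\label{Mneg}
\tfrac32\mathcal M^\circ\le-\big(\gamma(a,\alpha)-o(1)\big)\sqrt t,\qquad
\gamma(a,\alpha):=3\kappa\sum_\rho q_\rho^{5/2}\int_M|\alpha|^2|da|^{1/2}.
\end{equation}

For the determinant a crude bound will suffice. Put $w_\tau(a)=\int_M(k_0-k_a)(\tau;x,x)$. The Feynman-Kac-It\^o formula \cite{Simon} expresses $w_\tau(a)$ as the integral of $1-\cos\oint a$ against a positive measure on Brownian loops. Since $1-\cos n\vartheta\le n^2(1-\cos\vartheta)$ for integers $n$,
\begin{equation}\label{cosine}
0\le w_\tau(ta)\le n^2w_\tau(ta/n),\qquad n=\lceil t\rceil .
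\end{equation}
On $\mathbb R^3$, $\ell(sa)=\int_0^\infty w_\tau(sa)\,d\tau/\tau$ is continuous in $s$, and so is bounded for $0\le s\le1$. On closed $M$ the Mellin representation gives
\[
\ell(ta)=C_M+\int_0^1w_\tau(ta)\frac{d\tau}{\tau}-\int_1^\infty\Tr e^{-\tau L_{ta}}\frac{d\tau}{\tau}.
\]
Here the last term is bounded for large $t$ by (\ref{gap}), and the heat expansion gives $w_\tau(sa)=O(\tau^{1/2})$ uniformly for $0\le s\le1$. In both cases (\ref{cosine}) implies
\begin{equation}\label{detbound}
\Phi^\circ(ta)=O(t^2)\qquad(t\to\infty).
\end{equation}

\subsection{Passage to Regular Connections}
\label{subsec:regular}

On closed $M$ we must show that the values (\ref{reduced}) are approached at regular connections. This needs care, since $\Gamma$ is unbounded near $A$.

Choose $\mathfrak g_\rho$-valued one-forms $B_\rho$ with $\|B_\rho\|=1$ and $d_A^*B_\rho=0$. Put $B=\sum_\rho B_\rho$ and $A_\epsilon=A+\epsilon B$, and label the associated operators by $\epsilon$. Regard $v\in\mathfrak t$ as a constant function. Then
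\[
d_\epsilon v=\epsilon K_Bv,\qquad\Delta_\epsilon v=\epsilon^2K_B^*K_Bv,\qquad\|K_Bv\|^2=\sum_\rho\rho(v)^2 .
\]
The roots span $\mathfrak t^*$, so there is a basis $\{v_j\}$ of $\mathfrak t$, independent of $B$, for which the $K_Bv_j$ are orthonormal.

Let $\Gamma'_\epsilon$ be the inverse of the compression of $\Delta_\epsilon$ to the orthogonal complement of these constants, extended by zero. It is a smooth odd class family through $\epsilon=0$. Define
\[
E_\epsilon v=v-\Gamma'_\epsilon\Delta_\epsilon v=v+O(\epsilon^2),\qquad N_\epsilon=(d_\epsilon E_\epsilon)^*(d_\epsilon E_\epsilon).
\]
The range of $E_\epsilon$ and the complement of the constants are orthogonal for the form $\langle d_\epsilon\cdot,d_\epsilon\cdot\rangle$. Moreover $\langle v_j,N_\epsilon v_k\rangle=\epsilon^2(\delta_{jk}+O(\epsilon))$. Hence $A_\epsilon$ is regular for small $\epsilon\ne0$, and
\begin{equation}\label{split}
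\Gamma_\epsilon=\Gamma'_\epsilon+E_\epsilon N_\epsilon^{-1}E_\epsilon^*,\qquad
P_\epsilon=1-d_\epsilon\Gamma'_\epsilon d_\epsilon^*-\Pi_\epsilon .
\end{equation}
Here $\Pi_\epsilon$ is the orthogonal projection onto the range of $\epsilon^{-1}d_\epsilon E_\epsilon$. It extends smoothly to $\epsilon=0$, where its range is $K_B\mathfrak t$.

Set $X_\epsilon=P_\epsilon X$. We have $d_\epsilon^*X=\epsilon K_B^*X$, and $X$ is orthogonal to $K_B\mathfrak t$. Thus
\[
\langle X,\epsilon^{-1}d_\epsilon E_\epsilon v\rangle=\langle K_B^*X,E_\epsilon v\rangle=O(\epsilon^2),
\]
so that $\Pi_\epsilon X=O(\epsilon^2)$. With $\xi=\Gamma'_0K_B^*X=-\Gamma'_0K_X^*B$ it follows that
\begin{equation}\label{vertical}
X_\epsilon=X-\epsilon\,d_A\xi+O(\epsilon^2),\qquad
K_{X_\epsilon}E_\epsilon v=-\epsilon\,d_\epsilon[\xi,v]+O(\epsilon^2).
\end{equation}
The leading term in the second expression is vertical, so $P_\epsilon K_{X_\epsilon}E_\epsilon=O(\epsilon^2)$. The singular part of $\Gamma_\epsilon$ therefore contributes only $O(\epsilon^2)$ to $\Ric$. From (\ref{split}), (\ref{vertical}) and the continuity of $\TR$ we obtain
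\begin{align*}
\lim_{\epsilon\to0}\Ric_{A_\epsilon}(X_\epsilon,X_\epsilon)&=\Ric^\circ-3\sum_j\langle K_Bv_j,K_X\Gamma'_0K_X^*K_Bv_j\rangle,\\
\lim_{\epsilon\to0}\mathcal M_{A_\epsilon}(X_\epsilon)&=\mathcal M^\circ+\sum_j\|[d_A\xi,v_j]\|^2 .
\end{align*}

Now let each $B_\rho$ run through an orthonormal sequence in the infinite dimensional kernel of $d_A^*$. Then $B$ and the $K_Bv_j$ tend weakly to zero. The operators $K_X\Gamma'_0K_X^*$ and $d_A\Gamma'_0K_X^*$ are compact, so both sums tend to zero.

Choosing first $B$ and then $\epsilon$, we find regular connections and horizontal vectors that converge smoothly to $(A,X)$, and along which $\Ric\to\Ric^\circ$ and $\mathcal M\to\mathcal M^\circ$. By (\ref{formula}) and (\ref{reduced}), $\Hess\Phi$ then converges to $\partial_s^2\Phi^\circ$ as well.

\section{The Bakry-Emery Tensor in the Continuum}
\label{sec:BE}

By a \textit{weight} we mean a real functional $W$ on the space of all connections that is $C^2$ with respect to some Sobolev norm and invariant under gauge transformations homotopic to the identity. The intended example is $W=2\mathcal S/\hbar$, for which this invariance is the Gauss law. For $\theta\in\mathbb R$ put
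\begin{equation}
\Ric^{W,\theta}=\Ric+\Hess(W+\theta\Phi).
\end{equation}
The value $\theta=0$ gives the tensor in (\ref{criterion}), while $\theta=-1/2$ includes the orbit volume in the measure.

Suppose that $\Ric^{W,\theta}(X,X)\ge\lambda\|X\|^2$ at all regular connections, for some real $\lambda$. By Section~\ref{subsec:regular} the inequality passes to the pairs (\ref{abelian}), where it reads
\begin{equation}\label{ineq}
\partial_s^2F(a+s\alpha)\big|_{s=0}\ge\lambda\|X\|^2-\tfrac32\mathcal M^\circ,\qquad
F(a):=W(a\otimes H)+(\theta+\tfrac34)\Phi^\circ(a).
\end{equation}

Assume first that $M$ is closed and $b_1(M)>0$. Take a non-zero harmonic one-form $\alpha$ with integer periods, and any $a$ with $\gamma(a,\alpha)>0$. The gauge transformation $u(x)=\exp(H\int^x\alpha)$ is single valued. It factors through a circle, so it is homotopic to the identity because $G$ is simply connected. It shifts an abelian connection by $\alpha\otimes H$.

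The line $s\mapsto(ta+s\alpha)\otimes H$ thus projects to a closed geodesic, and $F(ta+s\alpha)$ has period one in $s$. Integrating (\ref{ineq}) over a period removes $F$ altogether. By (\ref{Mneg}) what remains is
\[
0\ge\lambda\|X\|^2+\big(\gamma(a,\alpha)-o(1)\big)\sqrt t,
\]
which is false for large $t$.

\begin{quote}
\textbf{Result 2.} \emph{Let $M$ be a closed Riemannian 3-manifold with $b_1(M)>0$, for instance a flat torus of any size. For every weight $W$ and every real $\theta$,}
\begin{equation}\label{nogo}
\inf_{A,\ \|X\|=1}\Ric^{W,\theta}_A(X,X)=-\infty .
\end{equation}
\end{quote}

For an arbitrary closed $M$, or for $\mathbb R^3$, take any coclosed $\alpha$ with $d\alpha\not\equiv0$. Then $\gamma(\alpha,\alpha)>0$. Along the ray $t\alpha$, (\ref{ineq}) and (\ref{Mneg}) give
\[
\partial_t^2F(t\alpha)\ge\big(\gamma(\alpha,\alpha)-o(1)\big)\sqrt t .
\]
We integrate twice and use (\ref{detbound}) to discard the determinant.

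\begin{quote}
\textbf{Result 3.} \emph{Let $M$ be any closed Riemannian 3-manifold, or $\mathbb R^3$. If $\Ric^{W,\theta}$ is bounded below, then for every such $\alpha$}
\begin{equation}\label{growth}
\liminf_{t\to\infty}t^{-5/2}\,W(t\alpha\otimes H)\ge\tfrac4{15}\gamma(\alpha,\alpha)>0 .
\end{equation}
\emph{Thus (\ref{nogo}) holds whenever $W=o(t^{5/2})$ along a single such ray. In particular the regularized Ricci tensor itself is unbounded below.}
\end{quote}

This applies to the leading semi-classical functional $\mathcal S_{(0)}$ of Ref.~\cite{MMM}, the least Euclidean action on $(-\infty,0]\times\mathbb R^3$ with prescribed boundary connection. The abelian competitor $te^{x^0}\alpha\otimes H$ shows that
\[
0\le\mathcal S_{(0)}(t\alpha\otimes H)\le Ct^2 .
\]
Possible non-differentiability of $\mathcal S_{(0)}$ makes no difference. On $\mathbb R^3$ the ray consists of regular connections, and the argument needs the lower bound only in the sense of distributions along it.

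\section{The Bakry-Emery Tensor of the Lattice Ground State}
\label{sec:lattice}

Consider the periodic lattice $(\mathbb Z/L\mathbb Z)^3$ with $L$ even. The configuration space $\mathcal Q$ is the product of one copy of $G$ for each link. The Kogut-Susskind Hamiltonian \cite{KS} is
\begin{equation}
\hat H=-\frac{g^2}{2}\nabla^2+\frac{V}{g^2},\qquad V=\sum_pv(U_p).
\end{equation}
Here $\nabla^2$ is the Laplacian of $\mathcal Q$ and $U_p$ is a plaquette holonomy. The smooth class function $v\ge0$ vanishes exactly at the identity, as Wilson's does in a faithful representation. The positive ground state $e^{-S}$ is unique, hence gauge invariant, and with $E$ its energy it satisfies
\begin{equation}\label{riccati}
|\nabla S|^2-\nabla^2S=2g^{-4}V-2g^{-2}E .
\end{equation}

Infinitesimal gauge transformations are given by $(d_U\xi)_{xy}=\xi_x-\operatorname{Ad}_{U_{xy}}\xi_y$. Put $\Delta_U=d_U^*d_U$ and $\Phi=\log\det\Delta_U$. We define $\Ric^{2S,\theta}$ as before, now using the ordinary Ricci tensor of the finite dimensional quotient. Constants in this section are independent of $L$ and of $g\le1$.

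\subsection{Bounds on the Gradient}

We begin with the maximum principle argument for semi-concavity that is familiar from viscous Hamilton-Jacobi equations \cite{Lions}. Let $Z$ be a unit right-invariant vector field on one link $e$. It is a Killing field whose integral curves are geodesics. Applying $Z^2$ to (\ref{riccati}) gives
\[
2|\nabla ZS|^2+2\langle\nabla S,\nabla Z^2S\rangle-\nabla^2Z^2S=2g^{-4}Z^2V .
\]
Only four plaquettes contain $e$, so $Z^2V\le C$. At a maximum of $Z^2S$ we therefore have $Z^2S\le|\nabla ZS|\le Cg^{-2}$.

Thus $S$, as a function of $U_e$ alone, has Hessian at most $Cg^{-2}$. Expanding from its minimum bounds its oscillation by $Cg^{-2}$. Expanding for unit time in the direction $-\nabla_eS$ then gives
\begin{equation}\label{lip}
|\nabla_eS|\le Cg^{-2}\qquad\text{everywhere on }\mathcal Q .
\end{equation}

We next show that this order of magnitude is attained far from the singular orbits. Partition the vertices into $L^3/8$ disjoint unit cubes. On the twelve links of a cube, let $U_*$ equal the identity except on two links outside a spanning tree, where it takes values that generate a dense subgroup of $G$. Then $U_*$ has no non-zero parallel section, and some face has non-trivial holonomy. Choose $r,\delta>0$ such that, within distance $2r$ of $U_*$ in $G^{12}$, both the covariant Laplacian of the cube and the sum of $v$ over its faces are at least $\delta$.

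Let $\phi$ be a normalized product of identical bump functions, one for each cube, supported within distance $r$ of $U_*$. Then $\int|\nabla\phi|^2\le CL^3$. On the support of $\phi$ we have $V\ge\delta L^3/8$ and $\Delta_U\ge\delta$. Also $E\le CL^3$, as one sees by using as a trial state a product over links of bumps of width comparable to $g$ about the identity. Multiplying (\ref{riccati}) by $\phi^2$ and integrating by parts,
\[
2\int|\nabla S|^2\phi^2+\int|\nabla\phi|^2\ge\int(|\nabla S|^2-\nabla^2S)\phi^2\ge\Big(\frac{\delta}{4g^4}-\frac{C}{g^2}\Big)L^3 .
\]
There are $3L^3$ links. For small $g$ there are consequently a point $U$ in the support of $\phi$, a link $e$, and a unit vector $Z$ on that link with
\begin{equation}\label{steep}
ZS(U)\ge c_1g^{-2},\qquad c_1>0 .
\end{equation}

\subsection{A Direction of Negative Curvature}

Let $X=Z-d_U\Delta_U^{-1}d_U^*Z$ be the horizontal part of $Z$ at $U$. Then $\|X\|\le1$, and $dS(X)=dS(Z)$ by gauge invariance. The operator $\Delta_U$ couples only neighboring vertices and has its spectrum in $[\delta,12]$. The series
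\[
\Delta_U^{-1}=\frac1{12}\sum_{k\ge0}\Big(1-\frac{\Delta_U}{12}\Big)^k
\]
therefore shows that $|X_f|\le C\exp(-c\operatorname{dist}(e,f))$ for every link $f$.

The geodesic $U(t)_f=\exp(tX_f)U_f$ remains horizontal, because its inner product with each Killing field is conserved. By (\ref{lip}), for $t\ge1$,
\[
S(U(t))-S(U)\le\frac{C}{g^2}\sum_f\min(1,t|X_f|)\le\frac{C'}{g^2}(1+\log t)^3 .
\]
Fix $T\ge1$, independently of $g$ and $L$, such that $C'(1+\log T)^3\le c_1T/2$. Taylor's theorem and (\ref{steep}) give a $t_*\in[0,T]$ with
\begin{equation}\label{concave}
\partial_t^2S(U(t))\big|_{t=t_*}\le-\frac{c_1}{Tg^2}.
\end{equation}

It remains to bound the other terms at $U(t_*)$. This point is within distance $T$ of $U$, so at most $n_0=\lceil T^2/r^2\rceil$ cubes have left the ball of radius $2r$ about $U_*$. If $L^3/8>n_0$, each vertex of such a cube is joined to one of the other cubes by a path of at most $8n_0$ links. At such a vertex $|\xi_x|\le(\delta^{-1/2}+8n_0)\|d_{U(t_*)}\xi\|$. Summing over all vertices gives
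\begin{equation}\label{greenbound}
\|\Delta_{U(t_*)}^{-1}\|\le\delta^{-1}+8n_0(\delta^{-1/2}+8n_0)^2 .
\end{equation}

Write $X$ also for the velocity at $t_*$. Let $\mathcal K\xi$ be the covariant derivative along $X$ of the Killing field generated by $\xi$. Its component on the link $f=xy$ is bounded by $C|X_f|(|\xi_x|+|\xi_y|)$, so the Hilbert-Schmidt norm of $\mathcal K$ is at most $C$. O'Neill's formula \cite{ONeill} and the non-negative curvature of $\mathcal Q$ give
\[
\Ric(X,X)\le\operatorname{Ric}_{\mathcal Q}(X,X)+3\Tr(\mathcal K\Delta^{-1}\mathcal K^*).
\]
Similarly
\[
\ddot\Phi=\Tr(\Delta^{-1}\ddot\Delta)-\Tr(\Delta^{-1}\dot\Delta\Delta^{-1}\dot\Delta),
\]
and the link $f$ contributes blocks of size $O(|X_f|)$ to $\dot\Delta$ and $O(|X_f|^2)$ to $\ddot\Delta$. By (\ref{greenbound}), $\Ric(X,X)+|\ddot\Phi|$ is bounded independently of $g$ and $L$. For small $g$ the term (\ref{concave}) dominates.

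\begin{quote}
\textbf{Result 4.} \emph{There are $c,g_0,L_0>0$, depending only on $G$, $v$ and $\theta$, such that for all $g\le g_0$ and all even $L\ge L_0$ the exact lattice ground state satisfies}
\begin{equation}
\inf_{U,\ \|X\|=1}\Ric^{2S,\theta}_U(X,X)\le-\frac{c}{g^2}.
\end{equation}
\end{quote}

In particular (\ref{criterion}) eventually fails along every sequence with $g\to0$ and $L\to\infty$, the regime in which a continuum limit is sought.

\section{The Ricci Tensor for Scalar Electrodynamics}
\label{sec:sqed}

The orbit space studied in Sect.~IV of Ref.~\cite{MMM} is the quotient of the space of pairs $(A,\varphi)$ on $\mathbb R^3$ by the abelian gauge group. A tangent vector $X=(a,h)$ has squared norm $\int(|a|^2+2|h|^2)$, and vertical vectors have the form $\mathcal L\xi=(d\xi,iq\xi\varphi)$, where $q\ne0$ is the charge. The geometry does not depend on $A$, so we set $A=0$. We take $\varphi$ and $h$ in $C_c^\infty$ and $X$ horizontal. Every such $h$ occurs, since horizontality only fixes the longitudinal part of $a$.

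Define
\[
\Gamma=(\mathcal L^*\mathcal L)^{-1}=(-\nabla^2+2q^2|\varphi|^2)^{-1},\qquad P=1-\mathcal L\Gamma\mathcal L^*,\qquad K_h\xi=(0,iq\xi h).
\]
O'Neill's formula again gives (\ref{jacobi}), with $K=K_h$, in agreement with the curvature found in Ref.~\cite{MMM}. We regularize the trace by the componentwise heat operator $\Theta_\tau=e^{\tau\nabla^2}$.

Put $T_h=\Gamma^{1/2}K_h^*$. Since $0<\Gamma(x,y)\le1/(4\pi|x-y|)$, the kernel of $T_h^*T_h$ is square integrable. Thus $T_h$, and likewise $T_\varphi$, lies in the Schatten class of order four. The operator
\[
\Sigma=T_hT_\varphi^*=2q^2\,\Gamma^{1/2}\sigma\,\Gamma^{1/2},\qquad\sigma:=\operatorname{Re}(\bar\varphi h),
\]
is then self-adjoint and Hilbert-Schmidt. The map $I=\mathcal L\Gamma^{1/2}$ is an isometry, and $\Gamma^{1/2}K_h^*P=T_h-\Sigma I^*$. Hence
\[
\tfrac13\Tr(\Theta_{\tau/2}J\Theta_{\tau/2})=\Tr(T_h\Theta_\tau T_h^*)-2\Tr(T_h\Theta_\tau T_\varphi^*\Sigma)+\Tr(\Sigma I^*\Theta_\tau I\Sigma).
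\]
As $\tau\searrow0$, $\Theta_\tau\to1$ strongly, and the last two terms together tend to $-\Tr\Sigma^2$.

The first term equals $2q^2\iint\Gamma(x,y)\Theta_\tau(x,y)\operatorname{Re}(\bar h(x)h(y))$. By the resolvent identity, $\Gamma(x,y)-1/(4\pi|x-y|)$ is continuous, with diagonal value
\begin{equation}\label{mphi}
m_\varphi(x)=-2q^2\int_{\mathbb R^3}\frac{|\varphi(z)|^2\,\Gamma(z,x)}{4\pi|x-z|}\,d^3z .
\end{equation}
The singular part contributes $2q^2\|h\|^2/(4\pi^{3/2}\sqrt\tau)+O(\sqrt\tau)$, because $\operatorname{Re}\int\bar h(x)h(x+z)\,d^3x=\|h\|^2+O(|z|^2)$. Discarding the multiple of $\tau^{-1/2}$, as in (\ref{cutoff}), leaves
\begin{equation}\label{sqed}
\Ric_\varphi(X,X)=6q^2\int m_\varphi|h|^2-12q^4\iint\Gamma(x,y)^2\sigma(x)\sigma(y).
\end{equation}
The second term is $-3\Tr\Sigma^2\le0$. By (\ref{mphi}), $m_\varphi$ is everywhere negative unless $\varphi\equiv0$.

Finally, replace $\varphi(x)$ and $X(x)$ by $\mu\varphi(\mu x)$ and $\mu X(\mu x)$. This preserves horizontality, leaves (\ref{sqed}) unchanged and divides $\|X\|^2$ by $\mu$. Letting $\mu\to\infty$ completes the proof of the following statement.

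\begin{quote}
\textbf{Result 5.} \emph{The renormalized Ricci tensor of scalar electrodynamics on $\mathbb R^3$ is given by (\ref{sqed}). It is strictly negative whenever $\varphi\not\equiv0$ and $h\not\equiv0$, and it is unbounded below on unit vectors.}
\end{quote}

The non-negative sectional curvature of this orbit space thus shows up only in the divergent term of the Ricci tensor, and the finite part has the opposite sign. For this model we make no claim about the Bakry-Emery tensor, which also depends on the scalar self-interaction.

\end{document}
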